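\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{On distances in the Sylow graph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{teor}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{de}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\di}{d}

\begin{document}
\maketitle

\begin{abstract}
Two prime divisors of the order of a finite group $G$ are adjacent in the Sylow graph $\Gamma(G)$ if one of them divides $|N_G(P)/PC_G(P)|$, where $P$ is a Sylow subgroup for the other. Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos proved that $\Gamma(G)$ has diameter at most $5$ when $G$ is almost simple. We show that the value $5$ occurs only for $M_{23}$ and the Monster, and we determine the socles for which the value $4$ occurs. We also remove the hypothesis that $G$ is almost simple. The bound $5$ holds for all groups with trivial soluble radical, and in an arbitrary finite group distances in $\Gamma(G)$ exceed those in the Hawkes graph by at most $4$. All the bounds are sharp. Applications to Hall subgroups and to primitive groups are given.
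\end{abstract}

\section{Introduction}
Throughout the paper, ``group'' means ``finite group''.

Let $\pi(G)$ be the set of primes dividing $|G|$. For $p\in\pi(G)$ and $P\in\Syl_p(G)$, put $A_p(G)=N_G(P)/PC_G(P)$. We write $p\rightarrow s$ if the prime $s$ divides $|A_p(G)|$, and $p\sim s$ if $p\rightarrow s$ or $s\rightarrow p$. The \emph{Sylow graph} $\Gamma(G)$ is the graph on $\pi(G)$ with adjacency relation $\sim$. Its distance function is denoted by $\rho=\rho_G$ and its diameter by $\di(\Gamma(G))$. The main theorem of Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos \cite{KMP} says that $\Gamma(G)$ is connected, with $\di(\Gamma(G))\le5$, for every almost simple group $G$. Our aim is to sharpen this theorem and to extend it to all groups.

There is no absolute bound for all groups, since direct products of Frobenius groups realize arbitrarily long paths. So we compare $\Gamma(G)$ with the undirected \emph{Hawkes graph} \cite{Ha}. In this graph distinct primes $p,s\in\pi(G)$ are joined if $s\in\pi(G/O_{p',p}(G))$ or $p\in\pi(G/O_{s',s}(G))$. It can be read off from the action of $G$ on a chief series, and it is complete when $G$ is simple. We denote its distance function by $\delta$, and the soluble radical of $G$ by $R(G)$.

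As usual, $B$ and $M$ are the Baby Monster and the Monster. Let $q=r^t$ with $r$ prime, and let $\epsilon=\pm$, which we identify with $\pm1$. We write $L_n^+=L_n$, $L_n^-=U_n$, $E_6^+=E_6$ and $E_6^-={}^2E_6$. Put
\[h=q-1\ \text{ if }\epsilon=+,\qquad h=q^2-1\ \text{ if }\epsilon=-.\]
Let $\mathcal D$ consist of the following simple groups:
\begin{itemize}
\item $M_{22}$, $M_{24}$, $Co_3$ and $B$;
\item $E_6^\epsilon(q)$, where either $r\ne3$ and $5\mid q-\epsilon$, or $r=5$ and $3\nmid h$;
\item $L_n^\epsilon(q)$ with $n\ge5$ and $n\ne6,10$, \emph{except} $U_5(2)$ and the groups that satisfy a row of the following table for some prime $s$.
\end{itemize}
\[
\begin{array}{l|l|l}
n&\{r,s\}&\text{condition}\\ \hline
5&\{3,5\}&s\mid h\\
7,\,8&\{5,7\}&s\mid h\\
9&\{5,7\}&3s\mid h\\
11,\,12&\{7,11\}&3s\mid h\ \text{ and }\ 11\nmid q-\epsilon\\
14,\,15,\,16&\{11,13\}&3s\mid h
\end{array}
\]
In particular $\mathcal D$ contains every $L_n^\epsilon(q)$ with $n\ge17$.

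\begin{teor} Let $G\neq1$ be a group.
\begin{enumerate}
\item[(1)] For all $p,s\in\pi(G)$,
\[\delta(p,s)\le\rho(p,s)\le\delta(p,s)+4 .\]
If neither $M_{23}$ nor $M$ is a composition factor of $G$, then $4$ can be replaced by $3$.
\item[(2)] If $R(G)=1$, then $\Gamma(G)$ is connected and $\di(\Gamma(G))\le5$. If moreover none of $M_{23}$, $Co_3$, $B$, $M$ is a composition factor of $G$, then $\di(\Gamma(G))\le4$.
\item[(3)] Let $G$ be almost simple with socle $L$. If $L$ is $M_{23}$ or $M$, then $G=L$ and $\di(\Gamma(G))=5$. If $L\in\mathcal D$, then $\di(\Gamma(G))\le\di(\Gamma(L))=4$. In all other cases $\di(\Gamma(G))\le3$.
\end{enumerate}
\end{teor}

By (3), none of the constants in (1) and (2) can be lowered, and both exceptions in (1) are needed. The four exceptions in (2) are needed too (Example~\ref{ex1}). The bound $3$ is attained by $\Alt(8)$, as noted in \cite{KMP}. We do not attempt to separate the diameters $1$, $2$ and $3$.

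For general groups the closest earlier results concern connected components. Corollary~\ref{hall} below and part (1) are quantitative forms of the theorem of Murashka \cite{Mu22} that the components of $\Gamma(G)$ correspond to normal Hall subgroups; see also \cite[Section~5]{KMP}. The inequality $\delta\le\rho$ is due to Murashka and Vasil'ev \cite{MV}, and for soluble groups the two graphs are known to coincide (see \cite{DGP,Mu23}).

Our proof depends on the classification of the simple groups. Its main external ingredient is the theorem of Xu and Zhou \cite{XZ} on Sylow automisers of odd order, which extends work of Guralnick, Navarro and Tiep \cite{GNT}. As in \cite{KMP}, we measure distances from the prime $2$. To pass to arbitrary groups, we use only those edges of the graph of a simple group $L$ that persist in every group with a composition factor $L$.

\section{Preliminaries}
We begin with the known results that will be needed.

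Zsigmondy's theorem \cite{Z} is used in the following form. If $a$ is an integer with $|a|\ge2$, $k\ge3$ is odd and $(a,k)\ne(-2,3)$, then $a$ has order $k$ modulo some prime. By Burnside's transfer theorem, if a non-abelian simple group $L$ has a non-trivial cyclic Sylow $p$-subgroup, then $|A_p(L)|$ is a divisor of $p-1$ greater than $1$.

\begin{lem}\label{XZ}\emph{\cite[Theorem 1.1]{XZ}}
Let $p$ be an odd prime such that $|A_p(G)|$ is odd, and let $L$ be a composition factor of $G$. Then either $L$ has cyclic Sylow $p$-subgroups, or $L\cong L_2(p^t)$ with $p^t\equiv3\pmod4$.
\end{lem}

We count the Tits group as sporadic. We regard $L_3(2)$, $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(7)$, $L_2(9)$, $U_3(3)$ and $L_2(8)$. A group of Lie type is always taken over $\GF(q)$, $q=r^t$. Following \cite{KMP}, we call it \emph{fine} unless it appears in the table below. The table also gives the degrees of the untwisted Weyl group $W$, whose product is $|W|$, and it defines a set $I(L)$.
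\[
\begin{array}{l|l|l}
L&\text{degrees}&I(L)\\ \hline
L_n^\epsilon(q),\ n\ge3&2,3,\dots,n&\{e\text{ odd}: n/2<e\le n\}\\
P\Omega_{2n}^\epsilon(q),\ n\ge5\text{ odd}&2,4,\dots,2n-2,\ n&\{n\}\\
E_6^\epsilon(q)&2,5,6,8,9,12&\{5,9\}
\end{array}
\]

\begin{lem}\label{facts} Let $L$ be a non-abelian simple group.
\begin{enumerate}
\item[(a)] If $L$ is of Lie type and $U\in\Syl_r(L)$, then $C_{\Aut(L)}(U)$ is an $r$-group. Hence $A_r(L)$ is isomorphic to a Cartan subgroup of $L$.
\item[(b)] If $\varphi\in\Aut(L)$ has prime order $p\notin\pi(L)$, then $L$ is of Lie type, $q=q_0^p$, $\varphi$ is conjugate to a field automorphism, and $C_L(\varphi)$ is a group of the same type over $\GF(q_0)$.
\item[(c)] If $L$ is fine, then its semisimple elements are real.
\item[(d)] If $L$ is $L_n^\epsilon(q)$ with $n\ge3$, or $E_6^\epsilon(q)$, and $q$ is odd, then every prime divisor of $|A_2(L)|$ divides $q-\epsilon$.
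\end{enumerate}
\end{lem}
\noindent\textbf{Proof.} For (a) and (b) see \cite[2.5.12, 3.1.4, 4.9.1]{GLS}, for (c) see \cite[Proposition 3.1]{TZ}, and for (d) see \cite{Ko}.\qed

\medskip
Suppose that $L$ is not fine. For a prime $p\ne r$, let $e(p)$ be the order of $\epsilon q$ modulo $p$. Then $p\in\pi(L)$ if and only if $e(p)$ divides a degree. Write $L=K/Z(K)$, where $K=\mathbf G^F$ and $\mathbf G$ is simply connected. Let $p\in\pi(L)\setminus\{2,r\}$ and $e=e(p)$. Let $d$ be the order of $q$ modulo $p$, let $\mathbf T$ be a Sylow $\Phi_d$-torus of $\mathbf G$, and put $W_e=N_K(\mathbf T)/C_K(\mathbf T)$. We use the following standard facts (see \cite{BM}).
\begin{itemize}
\item The $p$-rank of $\mathbf T^F$ is the number of degrees divisible by $e$, and $|W_e|$ is the product of these degrees.
\item $W_1\cong W$, and $W_e\cong C_e\wr S_{\lfloor n/e\rfloor}$ for $L=L_n^\epsilon(q)$.
\end{itemize}

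\begin{lem}\label{aut} With this notation, assume that $p\ne3$ if $L=L_3^\epsilon(q)$, and let $D\in\Syl_p(W_e)$. Then $A_p(L)\cong N_{W_e}(D)/D$. If the Sylow $p$-subgroups of $K$ are abelian, then $D=1$.
\end{lem}
\noindent\textbf{Proof.} By coprime action, $A_p(L)\cong A_p(K)$. Put $N=N_K(\mathbf T)$ and $C=C_K(\mathbf T)$. By \cite[Theorem 5.14]{Ma}, $N_K(P)\le N$ for some $P\in\Syl_p(K)$. By \cite[Theorem 3.2]{EM}, $P_0=P\cap C$ is central in $C$. Thus $C=P_0\times C_0$, where $C_0$ is a normal $p'$-subgroup of $N$.

The group $W_e$ acts faithfully on $P_0$. Indeed, it acts faithfully on the cocharacter group $Y$ of $\mathbf T$, which is a lattice over $\mathbb Z[\zeta_d]$. Moreover $\mathbf T^F$ has a quotient $Y/\mathfrak pY$, where $\mathfrak p$ is an unramified prime over the odd prime $p$, and $W_e$ is faithful on this quotient by Minkowski's lemma. This gives the last assertion, and it shows that $C_K(P)\le C$.

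We may take $D=PC/C$. By the Frattini argument $N_K(P)$ maps onto $N_{W_e}(D)/D$. The kernel is $PN_{C_0}(P)=PC_{C_0}(P)=PC_K(P)$.\qed

\section{Properties of the graph $\Gamma(G)$}
If $N\unlhd G$ and $P\in\Syl_p(G)$, then $N_{G/N}(PN/N)=N_G(P)N/N$. So $A_p(G/N)$ is a quotient of $A_p(G)$, and \emph{every edge of $\Gamma(G/N)$ is an edge of $\Gamma(G)$}. We use this without further comment.

\begin{lem}\label{comm} Let $p\ne s$ be primes such that no composition factor of $G$ has order divisible by $ps$. If $p\not\sim s$, then every Sylow $p$-subgroup of $G$ centralizes some Sylow $s$-subgroup of $G$.
\end{lem}
\noindent\textbf{Proof.} By Sylow's theorem the conclusion is symmetric in $p$ and $s$. Let $N$ be a minimal normal subgroup of $G$. We may assume that $s\nmid|N|$. Let $P\in\Syl_p(G)$. By induction, $|G|_s=|G/N|_s$ divides $|N_G(P)N/N|$, and hence divides $|N_G(P)|$. Since $s\nmid|A_p(G)|$, it divides $|C_G(P)|$.\qed

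\begin{cor}\label{cop} Let $G$ be $p$-soluble and let $L$ be a non-abelian simple subnormal subgroup of $G$. Suppose that a $p$-element of $N_G(L)$ induces an automorphism $\varphi$ of order $p$ on $L$. Then $p\sim s$ for every prime $s$ dividing $|L:C_L(\varphi)|$. In particular $L$ is of Lie type and $p\sim r$.
\end{cor}
\noindent\textbf{Proof.} If $s\in\pi(L)$ and $p\not\sim s$, then by Lemma~\ref{comm} the given element centralizes some $Q\in\Syl_s(G)$, and $Q\cap L\in\Syl_s(L)$. The last assertion follows from Lemma~\ref{facts}(a),(b).\qed

\begin{de} Let $L$ be a non-abelian simple group, let $p\in\pi(L)$, and let $P^*\in\Syl_p(\Aut(L))$. An edge $p\rightarrow s$ of $\Gamma(L)$ is \emph{stable} if some $s$-element of $L$ normalizes $P^*$ and does not centralize $P^*\cap L$. In this case we write $p\Rightarrow s$.

We denote by $\beta(L)$ the set of odd primes $p\in\pi(L)$ for which $|A_p(L)|$ is odd.
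\end{de}

The next proof uses a familiar diagonal construction; compare \cite[Proposition 2.2]{XZ}.

\begin{lem}\label{lift} If $L$ is a composition factor of $G$ and $p\Rightarrow s$ in $L$, then $p\rightarrow s$ in $\Gamma(G)$.
\end{lem}
\noindent\textbf{Proof.} Passing to a quotient, we may assume that $L$ is a direct factor of a minimal normal subgroup $N$ of $G$. Let $P\in\Syl_p(G)$ and $P_1=P\cap L\in\Syl_p(L)$. The image of $N_P(L)$ in $\Aut(L)$ lies in a Sylow $p$-subgroup $P^*$, and $P^*\cap L=P_1$. Choose an $s$-element $x\in N_L(P^*)$ that does not centralize $P_1$. Then $[x,N_P(L)]\le P_1$.

Let $T$ be a right transversal of $N_P(L)$ in $P$ containing $1$, and put $y=\prod_{a\in T}x^a$. The elements $x^a$ lie in distinct simple factors of $N$. So $y$ is an $s$-element, and it acts on $P_1$ as $x$ does.

Given $g\in P$, write $ag=b_aa'$ with $b_a\in N_P(L)$ and $a'\in T$. Then $a\mapsto a'$ permutes $T$, and $x^{ag}\in(xP_1)^{a'}$. Hence $y^g\in y(P\cap N)$. Thus $y$ normalizes $P$ without centralizing it.\qed

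\begin{lem}\label{crit} With the notation of the definition, put $P=P^*\cap L$. Then $p\Rightarrow s$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p\rightarrow s$ in $\Gamma(LP^*)$;
\item[(b)] $p\rightarrow s$ in $\Gamma(L)$ and $P$ is cyclic;
\item[(c)] $|A_p(L)|_s\not\equiv1\pmod p$;
\item[(d)] $p$ is odd, $p\notin\beta(L)$ and $s=2$.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof.} (a) Let $x$ be an $s$-element of $LP^*$ that normalizes $P^*$ without centralizing it. Then $x\in L$, so $[P^*,x]\le P$. By coprime action $x$ does not centralize $P$.

(b), (c) The group $P^*$ acts coprimely on $N_L(P)/P$ and on its quotient $A=A_p(L)$. So $C_A(P^*)$ is the image of $C_{N_L(P)/P}(P^*)=N_L(P^*)/P$, and it suffices to show that $s$ divides $|C_A(P^*)|$. If $P$ is cyclic, then $\Aut(P)$ is abelian and $C_A(P^*)=A$. In case (c), $P^*$ normalizes some $Q\in\Syl_s(A)$, and $|C_Q(P^*)|\equiv|Q|\not\equiv1\pmod p$.

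(d) If $P$ is cyclic, use (b). Otherwise note that $L$ is not $L_2(p^t)$ with $p^t\equiv3\pmod4$, since that group has $|A_p|=(p^t-1)/2$ odd. So $|A_p(LP^*)|$ is even by Lemma~\ref{XZ}, and (a) applies.\qed

\medskip
Not all the edges we need are stable. The groups $L_2(3^t)$ require the following separate argument.

\begin{lem}\label{23} If $3$ divides the order of a non-abelian composition factor of $G$, then $2\sim3$ in $\Gamma(G)$.
\end{lem}
\noindent\textbf{Proof.} Let $G$ be a counterexample of least order and $N$ a minimal normal subgroup. All proper quotients of $G$ are $3$-soluble. Hence $N$ is a power of a non-abelian simple group $L$ of order divisible by $3$, and $C_G(N)=1$. By Lemmas~\ref{lift} and \ref{crit}(d), $3\in\beta(L)$. By Burnside's theorem the Sylow $3$-subgroups of $L$ are not cyclic. So $L\cong L_2(3^t)$ with $t$ odd, by Lemma~\ref{XZ}.

The normalizer in $L$ of a Sylow $2$-subgroup is $\Alt(4)$. If $|G/N|$ were odd, this would give $2\rightarrow3$ in $\Gamma(G)$. So $|G/N|$ is even.

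Let $P\in\Syl_3(G)$. Lemma~\ref{comm}, applied to $G/N$, shows that $|N_G(P)|$ is even. An involution $x\in N_G(P)$ centralizes $P$, because $2\not\sim3$. Therefore $x$ normalizes each simple factor of $N$ and centralizes a Sylow $3$-subgroup of it. Lemma~\ref{facts}(a) gives $x\in C_G(N)=1$, a contradiction.\qed

\section{Proof of the Main Theorem}
We first treat the primes dividing the order of a given composition factor. Parts (1) and (2) follow from this. We then return to almost simple groups to finish part (3).

\subsection*{Alternating and sporadic groups}
\begin{thm}\label{spor} Let $L$ be an alternating or sporadic non-abelian composition factor of $G$, and let $p,s\in\pi(L)$.
\begin{enumerate}
\item[(a)] $\rho_G(p,2)\le2$, unless $(L,p)$ is one of $(M_{23},23)$, $(Co_3,23)$, $(B,47)$, $(M,47)$. In these four cases $\rho_G(p,2)\le\rho_L(p,2)=3$.
\item[(b)] $\rho_G(p,s)\le3$, unless $L$ is $M_{22}$, $M_{23}$, $M_{24}$, $Co_3$, $B$ or $M$.
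\item[(c)] $\rho_G(p,s)\le4$, unless $(L,\{p,s\})$ is $(M_{23},\{7,23\})$ or $(M,\{47,59\})$.
\item[(d)] $\di(\Gamma(L))$ equals $4$ for $M_{22}$, $M_{24}$, $Co_3$, $B$, and equals $5$ for $M_{23}$, $M$.
\end{enumerate}
\end{thm}
\noindent\textbf{Proof.} Since $\Out(L)$ is a $2$-group, every edge of $\Gamma(L)$ starting at an odd prime is stable, and so lies in $\Gamma(G)$. Only such edges are used for the upper bounds. By Lemma~\ref{XZ}, the Sylow subgroups for the primes in $\beta(L)$ are cyclic.

Suppose that $|\beta(L)|\le1$. Every odd prime outside $\beta(L)$ has an edge to $2$. By Burnside's theorem, a prime in $\beta(L)$ has an edge to one of these primes. So (a), (b) and (c) hold. This covers $L=\Alt(n)$, because a $p$-cycle is real when $p\le n-2$, and so $\beta(L)\subseteq\{n-1,n\}$.

The data on sporadic groups below come from \cite{Atlas,Wi}. For $J_1$, $J_2$, $He$, $Ru$, $Suz$ and the Tits group, $\beta(L)$ is empty. For the other groups we list the primes $p\in\beta(L)$ in the form $p{:}|A_p(L)|$.
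\[
\begin{array}{l|l}
M_{11},\ M_{12},\ HS,\ Fi_{22},\ Ly&11{:}5\\
Co_1,\ Co_2,\ Fi_{23},\ Fi_{24}'&23{:}11\\
J_3,\ HN&19{:}9\\
O'N,\ Th&31{:}15\\
J_4&7{:}3\\ \hline
M_{22},\ McL&7{:}3,\ \ 11{:}5\\
M_{23}&7{:}3,\ \ 11{:}5,\ \ 23{:}11\\
M_{24}&7{:}3,\ \ 23{:}11\\
Co_3&11{:}5,\ \ 23{:}11\\
B&23{:}11,\ \ 31{:}15,\ \ 47{:}23\\
M&23{:}11,\ \ 31{:}15,\ \ 47{:}23,\ \ 59{:}29,\ \ 71{:}35
\end{array}
\]
Only the seven groups below the line remain. Their Sylow $2$-subgroups are self-normalizing, so the neighbours of $2$ are exactly the odd primes outside $\beta(L)$.

For $M_{22}$, $McL$, $M_{23}$, $M_{24}$ and $Co_3$, the edges between odd primes are:
\begin{itemize}
\item $7\rightarrow3$ and $11\rightarrow5$, in all five groups;
\item $23\rightarrow11$, when $23\in\pi(L)$;
\item $5\rightarrow3$, in $McL$ and $Co_3$ only.
\end{itemize}
Thus $\Gamma(M_{23})$ is the path $23,11,5,2,3,7$, and $\Gamma(M_{22})$ is obtained from it by deleting $23$. The graph of $McL$ has diameter $3$. The graphs of $M_{24}$ and $Co_3$ have diameter $4$, attained by $\{7,23\}$. All assertions for these groups follow.

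In $B$ and $M$, the only neighbour of $47$ is $23$, and the only other neighbour of $23$ is $11$. The other neighbours of $11$ are $2,5$ in $B$ and $2,3,5$ in $M$. So $\rho_L(47,2)=3$ and $\rho_L(47,7)=4$. By the table, all primes other than $47$ are within distance $2$ of $2$. The edges $31\rightarrow5$ and $71\rightarrow5$ put $31$ and $71$ within distance $4$ of $47$. Finally, in $M$ the only neighbour of $59$ is $29$, and $29\not\sim11$. Hence $\rho_M(47,59)=5$.\qed

\begin{rem*} A comment in the proof of Theorem~4.2 of the arXiv version of \cite{KMP} lists $M_{23}$, $B$ and $M$ as the sporadic groups with diameter $5$. For $B$, the path $47\rightarrow23\rightarrow11\rightarrow5\leftarrow31$ brings the diameter down to $4$.
\end{rem*}

\subsection*{Groups of Lie type}
\begin{lem}\label{beta} Let $L$ be a simple group of Lie type.
\begin{enumerate}
\item[(a)] If $L$ is fine, then $\beta(L)=\emptyset$, except that $\beta(L)=\{r\}$ for $L=L_2(q)$ with $q\equiv3\pmod4$.
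\item[(b)] If $L$ is not fine, then $\beta(L)$ is the set of primes $p\ne r$ with $e(p)\in I(L)$. For such $p$ the Sylow $p$-subgroups of $L$ are cyclic, $|A_p(L)|=e(p)$, and $p\nmid(q^2-1)|W|$.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof.} The Sylow $r$-subgroups of $L$ are cyclic only for $L=L_2(r)$. So by Lemma~\ref{XZ}, $r\in\beta(L)$ exactly when $L=L_2(q)$ with $q\equiv3\pmod 4$.

Let $p\in\pi(L)\setminus\{2,r\}$ and $P\in\Syl_p(L)$. If $L$ is fine, then an element of order $p$ in $Z(P)$ is real. By Burnside's fusion lemma it is inverted in $N_L(P)$. This proves (a).

Let $L$ be not fine, $p\in\beta(L)$ and $e=e(p)$. Then $P$ is cyclic by Lemma~\ref{XZ}, and so $p\ge5$. If $p$ divided $|Z(K)|$, we would have $L=L_n^\epsilon(q)$ with $p\mid n$ and $e=1$, and $P$ would have rank at least $n-2\ge3$. Hence $K$ has cyclic Sylow $p$-subgroups, and exactly one degree is divisible by $e$. By Lemma~\ref{aut} this degree is $|A_p(L)|$, so it is odd. The list of degrees now gives $e\in I(L)$.

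Conversely, let $e=e(p)\in I(L)$. Since $e\ge3$ is odd, $p\nmid q^2-1$ and $p\ge2e+1$. So $p\nmid|W|$, and $|A_p(L)|=|W_e|=e$ by Lemma~\ref{aut}.\qed

\begin{lem}\label{def} Let $L$ be $L_2(q)$ (with $h=q-1$), $L_n^\epsilon(q)$ with $n\ge5$, or $E_6^\epsilon(q)$. Let $s$ be an odd prime. Then $r\rightarrow s$ in $\Gamma(L)$ if and only if $s\mid h$. If in addition $r\nmid s-1$, this edge is stable.
\end{lem}
\noindent\textbf{Proof.} The order of a Cartan subgroup has the same odd prime divisors as $h$. So the first assertion follows from Lemma~\ref{facts}(a).

Assume that $s\mid h$ and $r\nmid s-1$. Then $r$ is odd, and $U\langle\psi\rangle\in\Syl_r(\Aut(L))$, where $U$ is the standard Sylow $r$-subgroup and $\psi$ is a standard field automorphism of order $t_r$. Write $q=q_1^{t_r}$. Since $t_r$ is prime to $s-1$, the integers $q$ and $q_1$ have the same order modulo $s$. So the Cartan subgroup of the subfield subgroup over $\GF(q_1)$ contains an element of order $s$. This element commutes with $\psi$, normalizes $U$ and does not centralize $U$.\qed

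\begin{thm}\label{lie} If $L$ is a composition factor of $G$ of Lie type, then $\rho_G(p,2)\le2$ for all $p\in\pi(L)$.
\end{thm}
\noindent\textbf{Proof.} By Lemmas~\ref{lift}, \ref{crit}(d) and \ref{23}, we may assume that $3\ne p\in\beta(L)$, and it suffices to find an odd prime $s\notin\beta(L)$ with $p\Rightarrow s$.

If $L$ is fine, then $L=L_2(q)$ and $3<p=r\equiv3\pmod4$. Take an odd prime $s$ dividing $r-1$ and apply Lemma~\ref{def}.

Otherwise take a prime $s$ dividing $e(p)$. Then $p\Rightarrow s$ by Lemmas~\ref{beta}(b) and \ref{crit}(b). Moreover $s\notin\beta(L)$, since $s$ divides $|W|$.\qed

\subsection*{Arbitrary groups}
\begin{thm}\label{centre} Let $p\in\pi(G/R(G))$. Then $\rho(p,2)\le2$, except possibly when
\begin{itemize}
\item $p=23$ and $M_{23}$ or $Co_3$ is a composition factor of $G$, or
\item $p=47$ and $B$ or $M$ is a composition factor of $G$.
\end{itemize}
At most one prime $p\in\pi(G/R(G))$ has $\rho(p,2)>2$, and for this prime $\rho(p,2)=3$.
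\end{thm}
\noindent\textbf{Proof.} For the primes dividing the order of a non-abelian composition factor, apply Theorems~\ref{spor}(a) and \ref{lie}. The primes $23$ and $47$ cannot both be exceptional, because a composition factor $B$ or $M$ forces $\rho(23,2)\le2$.

It remains to prove that $\rho(p,2)\le2$ when $G$ is $p$-soluble. The group $G/R(G)$ acts faithfully on its socle. So, passing to a quotient of order divisible by $p$, we may assume that $G$ has a non-abelian minimal normal subgroup $N$ with $C_G(N)=1$. We may also assume that $p\not\sim2$.

By Lemma~\ref{comm}, an element of order $p$ centralizes a Sylow $2$-subgroup of $N$, and hence normalizes every simple factor of $N$. It induces an automorphism $\varphi$ of order $p$ on some factor $L$. By Corollary~\ref{cop}, $L$ is of Lie type and $p\sim r$. Thus $r$ is odd. If $r\notin\beta(L)$, then $p\sim r\rightarrow2$.

Otherwise $L=L_2(q)$ and $C_L(\varphi)=L_2(q_0)$, where $q=q_0^p$. The integer $(q+1)/(q_0+1)$ is odd, exceeds $1$, and divides $|L:C_L(\varphi)|$. A prime divisor $s$ of it lies outside $\beta(L)=\{r\}$. So $p\sim s\rightarrow2$ by Corollary~\ref{cop}.\qed

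\medskip
Part (2) of the Main Theorem is immediate from Theorem~\ref{centre}. For part (1) we need one more lemma.

\begin{lem}\label{hawkes} Every edge of $\Gamma(G)$ is an edge of the Hawkes graph. If $\delta(p,s)=1$ and $p\not\sim s$, then $p,s\in\pi(G/R(G))$, and $\rho(p,s)\le4$ unless $M_{23}$ or $M$ is a composition factor of $G$.
\end{lem}
\noindent\textbf{Proof.} Let $s\ne p$ with $s\notin\pi(G/O_{p',p}(G))$, and let $x$ be an $s$-element normalizing $P\in\Syl_p(G)$. Then $[P,x]\le P\cap O_{p'}(G)=1$. This gives the first assertion.

Now let $\delta(p,s)=1$ and $p\not\sim s$. If $ps$ divides the order of a composition factor, use Theorems~\ref{spor}(c) and \ref{lie}. Otherwise, by Lemma~\ref{comm}, there are $P\in\Syl_p(G)$ and $Q\in\Syl_s(G)$ with $[P,Q]=1$.

Recall that $O_{p',p}(G)$ is the intersection of the centralizers of the chief factors of order divisible by $p$. So, after interchanging $p$ and $s$ if necessary, $Q$ acts non-trivially on such a chief factor $X$. Since $Q$ centralizes a Sylow $p$-subgroup of $X$, the factor $X$ is a power of a non-abelian simple group $L$, and $Q$ normalizes each of its simple factors. Note that $s\nmid|L|$. Put $\overline G=G/C_G(X)$. Then $R(\overline G)=1$ and $p,s\in\pi(\overline G)$, so $p,s\in\pi(G/R(G))$.

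By Lemma~\ref{facts}(b), $L$ is of Lie type. So $\rho(p,2)\le2$ by Theorem~\ref{lie}. The kernel of the action of $\overline G$ on the set of simple factors of $X$ has index prime to $s$. It is soluble modulo the socle, because $\Out(L)$ is soluble. Hence $\overline G$ is $s$-soluble, and Theorem~\ref{centre} applied to $\overline G$ gives $\rho(s,2)\le2$.\qed

\medskip
\noindent\textbf{Proof of part (1).} By Lemma~\ref{hawkes}, $\delta\le\rho$. Assume that $\delta(p,s)$ is finite, and take a shortest path from $p$ to $s$ in the Hawkes graph. If it lies in $\Gamma(G)$, then $\rho(p,s)=\delta(p,s)$.

Otherwise the path has at least two vertices in $\pi(G/R(G))$. Let $u$ be the first and $v$ the last of them. By Lemma~\ref{hawkes}, the parts of the path before $u$ and after $v$ lie in $\Gamma(G)$. Theorem~\ref{centre} gives
\[\rho(p,s)-\delta(p,s)\le\rho(u,v)-\delta(u,v)\le5-1=4.\]
The value $4$ requires $\delta(u,v)=1$ and $\rho(u,v)=5$. By Lemma~\ref{hawkes}, $M_{23}$ or $M$ is then a composition factor of $G$.\qed

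\begin{ex}\label{ex1} Let $X$ be one of $M_{23}$, $Co_3$, $B$, $M$, and let $G=X\times L_2(107)$. The graph $\Gamma(G)$ is obtained from $\Gamma(X)$ by attaching the path $107\rightarrow53\rightarrow2$ at the vertex $2$. By Theorem~\ref{spor}(a) it has diameter $5$.
\end{ex}

\subsection*{Almost simple groups with socle of Lie type}
\begin{lem}\label{far} Let $G$ be almost simple with socle $L$ of Lie type, and suppose that $\rho(p,p')\ge4$. Then $L$ is not fine and $p,p'\in\beta(L)$. Moreover $e(p)$ and $e(p')$ are coprime, and no edge of $\Gamma(G)$ joins a prime divisor of $e(p)$ to a prime divisor of $e(p')$.
\end{lem}
\noindent\textbf{Proof.} By Theorem~\ref{centre}, neither prime is equal or adjacent to $2$. So both lie in $\beta(L)\cup(\pi(G)\setminus\pi(L))$.

Suppose that $p\notin\pi(L)$. Let $\varphi\in G$ have order $p$, and write $q=q_0^p$. By Corollary~\ref{cop}, every prime in $\pi(G)\setminus\pi(L)$ is adjacent to $r$. So $p'\in\beta(L)\setminus\{r\}$. Thus $L$ is not fine and $e=e(p')\in I(L)$.

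By Zsigmondy's theorem, $\epsilon q_0$ has order $ep$ modulo some prime $u$. Then $e(u)=e$, so $u\in\beta(L)$. Since $ep\ge3e$ exceeds every degree, $u\nmid|C_L(\varphi)|$, and so $p\sim u$ by Corollary~\ref{cop}. For a prime $s$ dividing $e$, Lemmas~\ref{beta}(b) and \ref{crit}(b) give $u\Rightarrow s$ and $p'\Rightarrow s$. Hence $\rho(p,p')\le3$, a contradiction.

Therefore $p,p'\in\beta(L)$, and $L$ is not fine by Lemma~\ref{beta}(a). In $\Gamma(G)$ the prime $p$ is adjacent to every prime divisor of $e(p)$, and likewise for $p'$. The remaining assertions follow.\qed

\begin{thm}\label{four} Let $G$ be almost simple with socle $L$ of Lie type. If $L\in\mathcal D$, then $\di(\Gamma(G))\le\di(\Gamma(L))=4$. Otherwise $\di(\Gamma(G))\le3$.
\end{thm}
\noindent\textbf{Proof.} By part (2), both diameters are at most $4$. By Lemma~\ref{far}, $\di(\Gamma(G))\le3$ unless $e(p)$ takes at least two values on $\beta(L)$. So we may assume that $L=E_6^\epsilon(q)$, or that $L=L_n^\epsilon(q)\ne U_5(2)$ with $n\ge5$ and $n\ne6$. By Zsigmondy's theorem, every member of $I(L)$ then equals $e(p)$ for some $p\in\beta(L)$.

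Let $p\in\beta(L)$. Since $p\nmid(q^2-1)|W|$, Lemmas~\ref{facts}(d), \ref{aut} and \ref{def} show that no edge of $\Gamma(L)$ ends at $p$. So the neighbours of $p$ in $\Gamma(L)$ are exactly the prime divisors of $e(p)$.

Say that an edge of $\Gamma(L)$ \emph{links} two coprime members $e,e'$ of $I(L)$ if it joins a prime divisor of $e$ to a prime divisor of $e'$. If some coprime pair is not linked, the previous paragraph gives $\di(\Gamma(L))=4$. If every coprime pair is linked by a stable edge, Lemmas~\ref{lift} and \ref{far} give $\di(\Gamma(G))\le3$. We show that the first alternative holds when $L\in\mathcal D$, and the second when $L\notin\mathcal D$. Automisers are computed by Lemma~\ref{aut}, and we use two observations.
\begin{enumerate}
\item[(i)] If $r\ne3$, then $A_3(L)$ is a $2$-group. Indeed $e(3)\le2$, and the Sylow $3$-normalizers in $S_m$, $C_2\wr S_m$, $W(E_6)$ and a group of order $1152$ are $\{2,3\}$-groups.
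\item[(ii)] If $s\ge5$ and $|A_s(L)|_3\in\{3,9\}$, then $s\Rightarrow3$, by Lemma~\ref{crit}(c).
\end{enumerate}

\emph{The groups $E_6^\epsilon(q)$.} Here $I(L)=\{5,9\}$, so we must decide whether $3\sim5$.

If $r=5$, then by (i) and Lemma~\ref{def} this happens exactly when $3\mid h$, and the edge is then stable. If $r\ne5$ and $e(5)$ is $2$ or $4$, then $|A_5(L)|$ is $1152$ or $96$, and $5\Rightarrow3$ by (ii).

Finally let $5\mid q-\epsilon$. A Sylow $5$-normalizer in $W(E_6)$ has order $40$, so $|A_5(L)|=8$. If $r\ne3$, then $3\not\sim5$ by (i). If $r=3$, then $3\Rightarrow5$ by Lemma~\ref{def}. These conclusions agree with the definition of $\mathcal D$.

\smallskip
\emph{The groups $L_{10}^\epsilon(q)$.} Here $I(L)=\{7,9\}$. If $r=7$, then $3\mid h$, and $7\Rightarrow3$ by Lemma~\ref{def}. Otherwise $e(7)$ is $1$, $2$, $3$ or $6$, and $A_7(L)$ is respectively $C_6\times S_3$, $C_2\wr S_5$, $C_3\wr S_3$ or $C_6$. So $|A_7(L)|_3\in\{3,9,81\}$, and $7\Rightarrow3$ by Lemma~\ref{crit}(c).

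\smallskip
\emph{The groups $L_n^\epsilon(q)$ with $n\ne10$.} Let $s,u$ be distinct primes in $I(L)$. Since $2u>n$, we have $u\nmid s-1$. If $s\ne r$, then
\begin{equation}\label{As}
A_s(L)\cong\begin{cases}C_{s-1}\times S_{n-s}&\text{if }e(s)=1,\\ C_{e(s)}\wr S_{\lfloor n/e(s)\rfloor}&\text{if }e(s)>1,\end{cases}
\end{equation}
and neither group has order divisible by $u$. So, by Lemma~\ref{def}, two primes in $I(L)$ are adjacent exactly when one of them is $r$ and the other divides $h$. The edge is then stable.

If $n=13$, then $I(L)$ contains three primes. By Ramanujan's form of Bertrand's postulate \cite{Ra}, it contains at least three for every $n\ge17$. Two of them differ from $r$ and are not linked, as required.

For the remaining values of $n$, the set $I(L)$ contains exactly two primes, namely those in the table of the Introduction. They are not linked unless they are $r$ and $s$ with $s\mid h$, so we assume this. For $n=5,7,8$, the set $I(L)$ has no other member and we are done.

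For $n=9,11,12,14,15,16$, the other members of $I(L)$ are $9$ and possibly $15$. So all coprime pairs are linked if and only if $r\sim3$ and $s\sim3$. By (i) this means $r\rightarrow3$ and $s\rightarrow3$. The first edge exists exactly when $3\mid h$, and is then stable. Since $s\mid h$, we have $e(s)\le2$. Now (\ref{As}) gives $|A_s(L)|_3\in\{3,9\}$, and so $s\Rightarrow3$, with a single exception. The exception is $s=11$, $e(s)=1$, $n\in\{11,12\}$, where $3\nmid|A_s(L)|$. These are the conditions in the table.\qed

\medskip
If the socle $L$ of an almost simple group $G$ is alternating or sporadic, then $\pi(G)=\pi(L)$. Moreover $M_{23}$ and $M$ have no outer automorphisms. So part (3) follows from Theorems~\ref{spor} and \ref{four}, and the Main Theorem is proved.

\section{An application: Hall subgroups and primitive groups}
In a soluble group, two primes that are not adjacent in the Sylow graph have commuting Sylow subgroups (Lemma~\ref{comm}; compare \cite{DGP}). In an arbitrary group the same is true of primes in different components \cite{Mu22}. We can now replace the latter condition by a bound on the distance.

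\begin{cor}\label{hall} Let $p,s\in\pi(G)$ with $\rho(p,s)\ge5$. Then $G$ has a nilpotent Hall $\{p,s\}$-subgroup, unless $\rho(p,s)=5$ and $G$ has a composition factor $L$ such that $(L,\{p,s\})$ is $(M_{23},\{7,23\})$ or $(M,\{47,59\})$.
\end{cor}
\noindent\textbf{Proof.} Outside the stated exceptions, Theorems~\ref{spor} and \ref{lie} show that no composition factor has order divisible by $ps$. Now apply Lemma~\ref{comm}.\qed

\medskip
Distance $4$ is not enough. The graph of $L_5(2)$ is the path $31,5,2,3,7$, and this group has no element of order $7\cdot31$.

\begin{cor}\label{prim} Let $G\ne1$ be a group with $O_{p'}(G)=1$ for some prime $p$; for instance, a primitive group or a group with a unique minimal normal subgroup. Then $\Gamma(G)$ is connected and $\di(\Gamma(G))\le6$. If neither $M_{23}$ nor $M$ is a composition factor of $G$, then $\di(\Gamma(G))\le5$.
\end{cor}
\noindent\textbf{Proof.} Here $O_{p',p}(G)=O_p(G)$, so $p$ is joined to every other vertex of the Hawkes graph. Thus $\delta\le2$, and part (1) of the Main Theorem applies.\qed

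\begin{ex} Both bounds in Corollary~\ref{prim} are attained by primitive groups. Let $(X,p)$ be $(M_{23},23)$ or $(L_5(2),31)$. Let $V$ be a faithful irreducible module for $X\times C_{13}$ over $\GF(p)$, and let $G=V\rtimes(X\times C_{13})$. Then $A_s(G)\cong A_s(G/V)$ for $s\ne p$, while $A_p(G)\cong A_p(X)\times C_{13}$. So $\Gamma(G)$ is the path $\Gamma(X)$, extended at its end vertex $p$ by the edge $p\rightarrow13$. Its diameter is $6$ for $X=M_{23}$ and $5$ for $X=L_5(2)$.
\end{ex}

\end{document}
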